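\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,geometry,mathpazo,enumerate,natbib}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{fact}{Fact}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newenvironment{proof}[1][Proof]{\noindent\emph{#1.} }{\hfill$\square$\par\vspace{5pt}}

\begin{document}

\title{Optimal computation of the lattice operations for the stable set in many-to-many markets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In many-to-many markets with path-independent choice functions, the join and the meet of two stable matchings are known to be limits of re-equilibration dynamics. We determine how long these dynamics take and how much any other method can gain over them. With $m\geq2$ agents on the smaller side and $n$ on the larger one, $\max\{0,(m-1)n-4\}$ iterations give the join or the meet of any set of stable matchings. This number is exact when $n\geq 9(m+1)$, and exact up to an additive constant in general. If each agent can be asked about $q$ menus per round, the optimal number of rounds is $\Theta(mn/d)$, where $d$ is the least positive integer with $q<\sum_{i\leq d}\binom ni$. This holds for deterministic and randomized procedures and for all $q\leq 2^{(1-\varepsilon)n}$.
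\end{abstract}

\section{Introduction}

When firms and workers may have several partners and choose among them in a path-independent way, the pairwise stable matchings form a lattice \citep{blair1988}. Under the law of aggregate demand, the join of two stable matchings is found by letting each firm choose once from the workers it has in either of them \citep{alkan2002}. Without that law, the resulting matching can be unstable \citep{blair1988,li2013}, and the lattice can be any finite lattice \citep{en2025}. In this paper, we determine how much work the lattice operations require when nothing beyond path-independence is assumed.

Our starting point is the main theorem of \citet{bjm2026a}, who build on the many-to-one analysis of \citet{echenique2004}. They show that the firms' choice from two stable matchings is worker-quasi-stable, and that a Tarski operator describing lay-off chains leads from it to the join. A symmetric operator leads to the meet. Their theorem does not say when the iteration ends, nor whether a long iteration can be avoided. Subsequent work extends the operator's properties to the unanimous order \citep{bjm2026b}, but does not take up these questions.

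We first replace the limit by an explicit iterate. Suppose that the two sides have $m\leq n$ agents. A bound of $mn$ iterations follows at once from monotonicity. We show that $\max\{0,(m-1)n-4\}$ iterations suffice, however many stable matchings are joined. For $m\geq2$, the bound is attained by two matchings whenever $n\geq 9(m+1)$, and it is never off by more than an absolute constant. The closest count that we know of is that of \citet{counting2024}, for the vacancy chain caused by a resignation in a one-to-one market. Our slow markets use a round-robin pattern of the kind that makes deferred acceptance slow in marriage markets \citep{itoga1978}.

A slow operator does not rule out a fast formula. We therefore consider all procedures that learn about the market by asking agents to choose from menus, with up to $q$ menus per agent in each round. Our main result gives the optimal number of rounds, up to a constant factor, for every $q$ from $1$ to $2^{(1-\varepsilon)n}$. With polynomially many menus the answer is $\Theta(mn)$, so re-equilibration is optimal. With superpolynomially many menus it can be accelerated, and we give a procedure that achieves the best possible acceleration. That procedure runs the generalized deferred acceptance process of \citet{fleiner2003} and \citet{hatfield2005} from a suitable initial state and looks several steps ahead. Most of the work lies in the lower bound.

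Quadratic lower bounds are known for the Boolean queries needed to find a stable marriage \citep{gonczarowski2019}. They do not apply here, since in marriage markets the join takes a single round. \citet{branzei2024} prove a linear lower bound for finding a Tarski fixed point on the Boolean cube, with queries made one at a time. Our argument follows the method of uncovering a random instance layer by layer, used by \citet{karp1988} for matroids and by \citet{chakrabarty2022} for submodular minimization. The latter bound spends logarithmically many elements on each round. To obtain a tight result, we must spend only a constant number when $q$ is polynomial, and we must also prevent different agents from being examined in parallel. We describe our markets as Boolean networks, a viewpoint on stable matching that goes back to \citet{mayr1992}.

Section \ref{sec:prelim} sets out the model and the results on which we rely. Section \ref{sec:length} bounds the length of re-equilibration, and Section \ref{sec:optimal} treats arbitrary procedures. Section \ref{sec:concl} lists what remains open. The proofs are in the Appendix.

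\section{Preliminaries}\label{sec:prelim}

Let $F$ and $W$ be disjoint, non-empty, finite sets of firms and workers, and write
$$m=\min\{|F|,|W|\},\qquad n=\max\{|F|,|W|\}.$$
A \textbf{menu} for an agent is a set of agents on the other side. A \textbf{market} gives each agent $i$ a choice function $C_i$, which selects a subset of each menu and is \textbf{path-independent}: $C_i(S\cup S')=C_i(C_i(S)\cup S')$ for all menus $S,S'$. By \citet{aizerman1981}, this is equivalent to the conjunction of \textbf{substitutability} ($S'\subseteq S$ implies $C_i(S)\cap S'\subseteq C_i(S')$) and \textbf{consistency} ($C_i(S)\subseteq S'\subseteq S$ implies $C_i(S')=C_i(S)$).

We regard a \textbf{matching} as a subset of $F\times W$. For $S\subseteq F\times W$, let $S(i)$ be the set of partners of $i$ in $S$. Let $C_F(S)$ be the set of pairs $(f,w)$ with $w\in C_f(S(f))$, and define $C_W(S)$ symmetrically. Both $C_F$ and $C_W$ are path-independent. Matching $\mu$ is \textbf{stable} if $C_F(\mu)=C_W(\mu)=\mu$ and no pair $e\notin\mu$ \textbf{blocks} it, that is, belongs to both $C_F(\mu\cup\{e\})$ and $C_W(\mu\cup\{e\})$. The stable set is denoted by $\mathcal S$.

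Write $\nu\succeq_F S$ if $C_F(\nu\cup S)=\nu$, and define $\succeq_W$ symmetrically. These relations are transitive. On $\mathcal S$ they are mutually dual lattice orders \citep{blair1988}. The join $\bigvee$ and the meet $\bigwedge$ always refer to $(\mathcal S,\succeq_F)$.

The set of pairs that firms would accept in the presence of $S$ is
$$D(S)=\{e\in F\times W: e\in C_F(S\cup\{e\})\}.$$
By substitutability, $D(S)$ shrinks as $S$ grows. We also have
\begin{equation}\label{eq:D1}
D(C_F(S))=D(S)\quad\text{and}\quad C_F(S)=S\cap D(S).
\end{equation}
Applying \eqref{eq:D1} to $\nu\cup S$ shows that
\begin{equation}\label{eq:D2}
\nu\succeq_F S\quad\text{implies}\quad D(\nu)\subseteq D(S)\ \text{ and }\ S\cap D(\nu)\subseteq\nu.
\end{equation}

In this notation, $\nu$ is \textbf{worker-quasi-stable} if $\nu\subseteq C_W(D(\nu))$. On the set $\mathcal Q^W$ of such matchings, the \textbf{Tarski operator} of \citet{bjm2026a} is
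$$\mathcal T^F[\nu]=C_F\bigl(C_W(D(\nu))\bigr).$$
Exchanging the sides gives the operator $\mathcal T^W$. We use the following parts of their Theorems 1--3, together with the symmetric statements.

\begin{fact}\label{fact}
\begin{enumerate}[(i)]
\item If $\nu,\nu'\in\mathcal Q^W$, then $C_F(\nu\cup\nu')$ belongs to $\mathcal Q^W$ and is their join in $(\mathcal Q^W,\succeq_F)$.
\item $\mathcal T^F$ is an isotone map of $\mathcal Q^W$ into itself, $\mathcal T^F[\nu]\succeq_F\nu$ for each $\nu\in\mathcal Q^W$, and the set of fixed points of $\mathcal T^F$ is $\mathcal S$.
\item If $\mu,\mu'\in\mathcal S$, then iterating $\mathcal T^F$ from $C_F(\mu\cup\mu')$ eventually gives their join in $\mathcal S$.
\end{enumerate}
\end{fact}

\section{The length of re-equilibration}\label{sec:length}

For a non-empty set $\mathcal A\subseteq\mathcal S$, define
$$\lambda_{\mathcal A}=C_F\Bigl(\bigcup_{\mu\in\mathcal A}\mu\Bigr)\quad\text{and}\quad\gamma_{\mathcal A}=C_W\Bigl(\bigcup_{\mu\in\mathcal A}\mu\Bigr).$$
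Our first result strengthens Fact \ref{fact} (iii). The number of iterations in it does not depend on $\mathcal A$.

\begin{theorem}\label{thm:upper}
Let $K=\max\{0,(m-1)n-4\}$. For each non-empty $\mathcal A\subseteq\mathcal S$,
$$\bigvee\mathcal A=(\mathcal T^F)^K[\lambda_{\mathcal A}]\quad\text{and}\quad\bigwedge\mathcal A=(\mathcal T^W)^K[\gamma_{\mathcal A}].$$
\end{theorem}
\begin{proof}
The argument is given in Appendix \ref{app:upper}.
\end{proof}

In the following small market, all $K$ iterations are needed.

\begin{example}\em
Let $F=\{f,g\}$ and $W=\{a,b,a',b',u,v\}$, so that $K=2$. Each worker wants one job and accepts both firms. Workers $b,b',u$ prefer $f$, and the others prefer $g$. Firm $g$ takes everyone available, except that $b$ displaces $a$, $b'$ displaces $a'$, and $u$ displaces $v$. Firm $f$ takes everyone available, except that $a$ displaces $b$, $a'$ displaces $b'$, and $a$ and $a'$ together displace $u$. Listing the workers of $f$ first, the matchings
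$$\mu=(\{a,b',u\},\{b,a',v\})\quad\text{and}\quad\mu'=(\{b,a',u\},\{a,b',v\})$$
are stable, and $\lambda_{\{\mu,\mu'\}}=(\{a,a'\},\{b,b',v\})$. In the first iteration $u$ displaces $v$ at $g$. In the second, $v$ is hired by $f$. The join is $(\{a,a',v\},\{b,b',u\})$.\hfill$\Diamond$
\end{example}

In larger markets, the lay-off chain can be made to pass through nearly all firm-worker pairs. Given $F$ and $W$, let $\boldsymbol\tau$ be the largest number of iterations of $\mathcal T^F$ needed to reach the join of \emph{two} stable matchings $\mu,\mu'$ from $\lambda_{\{\mu,\mu'\}}$, over all markets.

\begin{theorem}\label{thm:sharp}
Let $m\geq2$. Whichever side of the market is larger,
\begin{enumerate}[(i)]
\item if $n\geq9(m+1)$, then $\tau=(m-1)n-4$, and
\item if $m\geq30$, then $(m-1)n-18\leq\tau\leq(m-1)n-4$.
\end{enumerate}
\end{theorem}
\begin{proof}
The argument is given in Appendix \ref{app:sharp}.
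\end{proof}

The two parts leave out only finitely many sizes with $m\geq2$, and $\tau=0$ if $m=1$. Hence $\tau=(m-1)n-O(1)$ uniformly in $m$ and $n$. Exchanging the sides gives the same conclusions for the meet.

\begin{remark}\em
When $|F|<|W|$, the markets constructed for part (i) are many-to-one, and all agents but one firm satisfy the law of aggregate demand.\footnote{This law requires $|C_i(S')|\leq|C_i(S)|$ whenever $S'\subseteq S$.} If all agents satisfy it, no iteration is needed \citep{alkan2002}. A single firm can therefore move the market from the best case to the worst.\hfill$\triangle$
\end{remark}

\section{Optimal computation of the lattice operations}\label{sec:optimal}

We now allow any method of computation, and charge only for consulting the agents.

\begin{definition}
Let $q$ be a positive integer. A \textbf{$\boldsymbol q$-procedure} is given $F$, $W$, and some stable matchings of an unknown market. In each \textbf{round} it submits at most $q$ menus to each agent and then observes the choices from them. Each submitted menu is a \textbf{query}. The queries and the final output may depend arbitrarily on earlier answers and on random draws.
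\end{definition}

Rounds and queries are counted in the worst case. If $q\geq2^n$, one round reveals the whole market. For $q<2^n$, let $\boldsymbol d$ be the least positive integer such that
\begin{equation}\label{eq:d}
q<\sum_{i=0}^{d}\binom ni .
\end{equation}
Thus an agent can be asked at once about all the menus that differ from a given one in fewer than $d$ partners. Our main result says that this way of looking ahead is, up to a constant factor, the best use of the queries.

\begin{theorem}\label{thm:main}
Let $m\geq2$ and $1\leq q<2^n$.
\begin{enumerate}[(i)]
\item There is a deterministic $q$-procedure that computes the join of any non-empty set of stable matchings in at most $4mn/d$ rounds.
\item For each $\varepsilon\in(0,1)$ there are $c>0$ and $n_0$, depending only on $\varepsilon$, with the following property. If $n\geq n_0$ and $q\leq2^{(1-\varepsilon)n}$, then any $q$-procedure that computes the join of any two stable matchings with probability at least $2/3$, in every market on $F$ and $W$, needs at least $c\,mn/d$ rounds.
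\end{enumerate}
Both statements also hold for the meet.
\end{theorem}
\begin{proof}
The argument is given in Appendix \ref{app:main}.
\end{proof}

By \eqref{eq:d}, $d$ is bounded when $q$ is polynomial in $n$, and is of order $n$ when $q$ is exponential in $n$. Moreover, the proof of part (i) shows that $3mn+m+n$ queries suffice if they are made one at a time. This gives the following.

\begin{corollary}\label{cor}
Let $m\geq2$ and let $n$ be large. For either lattice operation,
\begin{enumerate}[(i)]
\item the optimal total number of queries is $\Theta(mn)$;
\item if $q\leq n^a$ for a fixed $a$, the optimal number of rounds is $\Theta(mn)$;
\item if $q=\lfloor2^{an}\rfloor$ for a fixed $a\in(0,1)$, the optimal number of rounds is $\Theta(m)$.
\end{enumerate}
\end{corollary}

\begin{remark}\em
One application of $\mathcal T^F$ takes at most three rounds with $q=n$. By Corollary \ref{cor} (ii), the formulas in Theorem \ref{thm:upper} are therefore optimal, up to a constant factor in the number of rounds, among all methods with polynomially many queries. In particular, consider any expression for the join of $\mu$ and $\mu'$ built from set operations and polynomially many uses of $C_F$, $C_W$, and $D$. If it is valid in all markets on $F$ and $W$, it must nest these maps to a depth of order at least $mn$.\hfill$\triangle$
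\end{remark}

\section{Conclusions}\label{sec:concl}

Under path-independence, re-equilibration reaches the join and the meet after $(m-1)n-O(1)$ iterations in the worst case, and the best procedure of any kind needs $\Theta(mn/d)$ rounds.

Three points are not settled here. First, we do not determine the additive constant in $\tau$ when the two sides have similar sizes. The bound $K$ is not attained for every size: if $m=n=3$, Lemma \ref{lem:cycles} below shows that the stable set is totally ordered, so $\tau=0$. Second, Theorem \ref{thm:main} (ii) does not describe the transition to a single round for $q=2^{n-o(n)}$. Third, its proof uses agents with many partners on both sides, and we do not know whether the same lower bound holds in many-to-one markets.

\appendix
\section{Proofs}

\subsection{Proof of Theorem \ref{thm:upper}}\label{app:upper}

We view a set of pairs as a bipartite graph on $F\cup W$.

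\begin{lemma}\label{lem:cycles}
If $\mu,\mu'\in\mathcal S$ are incomparable, then $\mu\cup\mu'$ contains two cycles with no common edge.
\end{lemma}
\begin{proof}
Let $\lambda=C_F(\mu\cup\mu')$ and $\gamma=C_W(\mu\cup\mu')$. The sets $\lambda\setminus\mu$ and $\gamma\setminus\mu$ lie in $\mu'\setminus\mu$. They are disjoint, because by substitutability a common pair would block $\mu$. Likewise, $\lambda\setminus\mu'$ and $\gamma\setminus\mu'$ are disjoint subsets of $\mu\setminus\mu'$. By the symmetry between $\mu$ and $\mu'$, it suffices to find a cycle in $X\cup Y$, where $X=\lambda\setminus\mu$ and $Y=\gamma\setminus\mu'$.

If $X$ were empty, consistency would give $\lambda=C_F(\mu)=\mu$, that is, $\mu\succeq_F\mu'$. So $X\neq\emptyset$. Let $(f,w)\in X$. Then $f\in\mu'(w)\setminus\gamma(w)$. Since $\gamma(w)\subseteq\mu'(w)$ would imply $\gamma(w)=\mu'(w)$ by consistency, worker $w$ has a pair in $Y$. Similarly, if $(f,w)\in Y$, then $w\in\mu(f)\setminus\lambda(f)$, so $\lambda(f)\not\subseteq\mu(f)$ and firm $f$ has a pair in $X$.

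Direct the pairs of $X$ towards workers and those of $Y$ towards firms. Each arc is followed by another, so there is a directed cycle. As $X\cap Y=\emptyset$, its length is at least four.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
By duality, it suffices to treat the join. By Fact \ref{fact} (i) and path-independence, $\nu_0=\lambda_{\mathcal A}$ is the join of $\mathcal A$ in $\mathcal Q^W$. For $t\geq1$, let
$$O_t=C_W(D(\nu_{t-1}))\supseteq\nu_{t-1}\quad\text{and}\quad\nu_t=C_F(O_t)=\mathcal T^F[\nu_{t-1}].$$
By Fact \ref{fact} (ii), the matchings $\nu_t$ increase and stay below each stable upper bound of $\mathcal A$. Hence there is a first $k$ such that $\nu_k$ is stable, and $\nu_t=\bigvee\mathcal A$ for $t\geq k$. Assume $k\geq1$. We must show that $k\leq(m-1)n-4$.

The set $\mathcal A$ is not totally ordered, since otherwise $\nu_0$ would be its largest member. Fix incomparable $\mu,\mu'\in\mathcal A$. By Lemma \ref{lem:cycles}, $m\geq2$.

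Let $1\leq t<k$. If $\nu_t=O_t$, then $C_W(D(\nu_{t-1}))=\nu_t\subseteq D(\nu_t)\subseteq D(\nu_{t-1})$. Consistency would give $C_W(D(\nu_t))=\nu_t$, making $\nu_t$ stable. So we can pick $y_t\in O_t\setminus\nu_t$. Let $f$ be its firm. Since $f$ rejects nobody from $\nu_{t-1}(f)$, there is $w\in O_t(f)\setminus\nu_{t-1}(f)$. If $\nu_t(f)\subseteq\nu_{t-1}(f)$, consistency would make $f$ reject $w$ from $\nu_{t-1}(f)\cup\{w\}$, contrary to $(f,w)\in D(\nu_{t-1})$. So we can pick $x_t\in\nu_t\setminus\nu_{t-1}$ with the same firm as $y_t$. Finally, pick any $x_k\in\nu_k\setminus\nu_{k-1}$. One exists because $\nu_k\succeq_F\nu_{k-1}$ and $\nu_k\neq\nu_{k-1}$.

We have $x_t\in D(\nu_{t-1})\setminus\nu_{t-1}$. By \eqref{eq:D2}, $x_t$ belongs to none of $\mu,\mu',O_1,\dots,O_{t-1}$. Therefore $X=\{x_1,\dots,x_k\}$ has $k$ elements and is disjoint from $\mu\cup\mu'$.

\medskip\noindent\textbf{Claim: each agent is in some pair outside $\boldsymbol X$.} Only agents with a pair in $X$ need to be considered. Let $w$ be the worker of $x_t$. Since $x_t\in D(\mu)\setminus\mu$ and $\mu$ is stable, $x_t\notin C_W(\mu\cup\{x_t\})$. On the other hand, $x_t\in O_t$ implies $x_t\in C_W(\{x_t\})$. Hence $w$ has a pair in $\mu$. Next, let $f$ be a firm and let $x_t$ be its first pair in $X$. If $t=k$, it is its only pair in $X$, and $|W|\geq2$. If $t<k$, then $y_t$ is a pair of $f$ in $O_t\setminus\{x_t\}$, so $y_t\notin X$. The claim follows.

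\medskip
Take the two cycles of Lemma \ref{lem:cycles}. An agent that lies on $c\in\{0,1,2\}$ of them has at least $\max\{1,2c\}\geq1+c$ pairs outside $X$. Each cycle visits at least two agents on each side. Summing over the larger side gives $mn-k\geq n+4$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

The upper bounds follow from Theorem \ref{thm:upper}. For the lower bounds, we first reduce the problem to a combinatorial one.

A \textbf{chain} is a finite sequence in which \emph{hires} $+e$ and \emph{lay-offs} $-e$ of pairs $e\in F\times W$ alternate, subject to three rules:
\begin{enumerate}[(a)]
\item a hire and the lay-off right after it concern different pairs with the same firm;
\item a lay-off and the hire right after it concern the same worker;
\item no pair is hired twice, laid off twice, or hired after being laid off.
\end{enumerate}
A pair may be laid off without having been hired. The \emph{entry} of a chain is the firm of its first term if that term is a lay-off, and the worker otherwise. The \emph{exit} is the firm of its last term if that term is a hire, and the worker otherwise. A \textbf{square} is a set $\{f,f'\}\times\{w,w'\}$ of four pairs. It splits into two \emph{diagonals}, each of which covers its four agents.

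\begin{lemma}\label{lem:realize}
Take a chain with $k\geq1$ hires and two disjoint squares that both involve its entry. Suppose that in each square one diagonal, called bad, has no pair in the chain, and the other, called good, contains neither a hired pair nor the pair of the first term. Then $\tau\geq k$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_k$ be the hires and $y_t$ the lay-off after $x_t$. Let $y_0$ be the opening lay-off. If $y_0$ or $y_k$ does not exist, omit it below. Let $G_1,G_2$ be the good diagonals and $B_1,B_2$ the bad ones. Call a pair \emph{acceptable} if it occurs in the chain or in a square. Give rank $-1$ to bad pairs, rank $t$ to $x_t$, and rank $0$ to all other acceptable pairs.

Let $>_F$ be the transitive relation generated by $x_t>_Fy_t$ for $t\geq1$, and by placing each good pair above the bad pair with the same firm in its square. Let $>_W$ be generated by $y_t>_Wx_{t+1}$ for $t\geq0$, and by placing each bad pair above the good pair with the same worker in its square. If the chain opens with a hire, also place both bad pairs of the entry above $x_1$ in $>_W$. Moving up raises the rank in $>_F$ and lowers it in $>_W$, so both are strict partial orders.

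Each agent chooses the maximal acceptable pairs available, according to the order of that agent's side, with one exception. If $y_0$ exists, its firm rejects it when, for both $i=1,2$, some available pair is weakly above that firm's pair in $G_i$. Note that $y_0$ is $>_F$-incomparable to all other pairs. Every rejection persists when the menu grows, and also when other rejected pairs are deleted. So these choice functions are substitutable and consistent.

Let $H$ be the set of pairs of rank $0$ outside $G_1\cup G_2\cup\{y_0\}$, and put
$$\mu=H\cup G_1\cup B_2\cup\{y_0\},\qquad\mu'=H\cup B_1\cup G_2\cup\{y_0\}.$$
Neither side rejects anything from $\mu$. In the presence of $\mu$, firms reject each pair of $B_1$ and workers reject each pair of $G_2$. Workers also reject each $x_t$, because moving up from it in $>_W$ leads to a pair of $\mu$. Hence $\mu$ is stable, and so is $\mu'$ by symmetry.

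We have $C_F(\mu\cup\mu')=H\cup G_1\cup G_2$. Call this matching $\nu_0$, and let
$$\nu_t=(\nu_0\cup\{x_1,\dots,x_t\})\setminus\{y_1,\dots,y_t\}.$$
The pairs that are $>_F$-below some member of $\nu_t$ are exactly the bad pairs and $y_1,\dots,y_t$. Each good pair is weakly below a member of $\nu_t$, so $y_0\notin D(\nu_t)$. Thus $D(\nu_t)$ consists of the acceptable pairs other than the bad ones and $y_0,\dots,y_t$.

Workers reject $x_{s+1}$ from $D(\nu_t)$ for each $s>t$, because $y_s$ is available. They keep the pairs of rank at most $t+1$, because anything $>_W$-above such a pair is bad or is one of $y_0,\dots,y_t$. Hence $C_W(D(\nu_t))=\nu_t\cup\{x_{t+1}\}$ for $t<k$, and $\mathcal T^F[\nu_t]=\nu_{t+1}\neq\nu_t$.
\end{proof}

\noindent\textbf{Round-robin chains.} Call the agents on the smaller side \emph{sites} and the others \emph{tokens}. Sites are firms in Case 1, where $|F|<|W|$, and workers in Case 2, where $|F|\geq|W|$. Take $p$ tokens, with $p\geq m+1$ in Case 1 and $p\geq m$ in Case 2. Label the sites by $\mathbb Z_m$ and these tokens by $\mathbb Z_p$. Write $\langle i,\theta\rangle$ for the pair formed by site $i$ and token $\theta$.

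Let $c_t\geq1$ be the number of integers congruent to $t$ modulo $m$ in $[1,p-1]$ in Case 1, and in $[1,p+1]$ in Case 2. Put $\theta_0=0$ and
$$\begin{array}{lll}
\text{Case 1:}&\theta_{t+1}=\theta_t-c_t,&\iota(t)=t-mc_t;\\[2pt]
\text{Case 2:}&\theta_{t+1}=\theta_t+c_{t+1},\quad&\iota(t)=t+1-mc_{t+1}.
\end{array}$$
Let $z_t=\langle t,\theta_t\rangle$. In both cases $\theta_{t+m}=\theta_t+1$ in $\mathbb Z_p$. Hence $z_1,\dots,z_{mp}$ lists each site-token pair once, and $z_{\iota(t)}$ has the firm of $z_t$ and the worker of $z_{t+1}$. Consider the sequences
$$\begin{array}{ll}
\text{Case 1:}&-z_{\iota(p)},\ +z_{p+1},\ -z_{\iota(p+1)},\ +z_{p+2},\ \dots,\ +z_{mp};\\[2pt]
\text{Case 2:}&+z_{p+1},\ -z_{\iota(p+1)},\ +z_{p+2},\ \dots,\ +z_{mp},\ -z_{\iota(mp)}.
\end{array}$$
For the values of $t$ used here, $1\leq\iota(t)<t$ by the definition of $c_t$. Also, $\iota$ is injective, since the residue of $\iota(t)$ modulo $m$ determines that of $t$. So each sequence is a chain with $(m-1)p$ hires.

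Group its terms two at a time into \emph{moves}. Each move concerns a single token. The pair laid off in a token's first move is never hired. As only $p$ pairs are never hired, each token has exactly one such pair.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) Call a round-robin chain with $p=m+1$ a \emph{connector}. Its entry and exit are the sites $1$ and $0$ in Case 1, and $2$ and $1$ in Case 2. By relabeling the sites, we can make them any two distinct sites.

Delete the last move of a connector. The token of that move now has a pair that does not occur in the chain, namely the deleted hire. Call it bad. The token also has, at another site, its pair that was never hired. Call it good. The good pair is not that of the first term. In Case 2 the first term is a hire, and in Case 1 its token is $\theta_{p+1}=-1$, whereas $\theta_{mp}=0$. By relabeling, we can put the good and bad pairs at any two distinct sites.

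Fix sites $i\neq i'$. On disjoint sets of tokens, take two shortened connectors with the good pair at $i$ and the bad pair at $i'$, and two with these positions reversed. Chains of the present form on disjoint sets of tokens can be concatenated whenever the exit of one is the entry of the next. So, by placing at most one connector on new tokens before each of the four, we obtain a single chain with entry $i$. This uses at most $8(m+1)$ tokens. At least $m+1$ remain, and we append a round-robin chain on all of them.

The resulting chain has $(m-1)n-4$ hires. The four good and four bad pairs form two squares on the sites $i,i'$, and Lemma \ref{lem:realize} applies.

\smallskip\noindent(ii) Suppose that a chain contains the two disjoint segments
$$+(f,w),\ -(f,w'),\ +(f',w')\qquad\text{and, later,}\qquad-(f,w),\ +(f',w),\ -(f',w').$$
A \emph{shortcut} replaces the first by $+(f',w)$ and the second by $-(f,w')$. The result is a chain. Indeed, neighboring terms still share the required agent, one hire has moved earlier, and one lay-off has moved later. The entry is unchanged, two hires are lost, and $(f,w)$ and $(f',w')$ no longer occur. Shortcuts on disjoint squares can be made simultaneously.

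Take the round-robin chain with $p=n$. Call site $i$ \emph{regular} if $c_i=c_{i+1}$. At most two sites are not regular. Deleting the first move advances the entry by one, so after at most two deletions the entry is a regular site $i$. Choose another regular site $i'$ with $\{i',i'+1\}\cap\{i,i+1\}=\emptyset$.

Let $t$ be congruent to a regular site, write $c=c_t$, and suppose that
\begin{equation}\label{eq:window}
n+3\leq t\leq mn-mc-2.
\end{equation}
Then $z_t$ and $z_{t+1}$ are consecutive hires. They are also consecutive lay-offs: they follow the hires $z_{t+mc}$ and $z_{t+mc+1}$ in Case 1, and the hires $z_{t+mc-1}$ and $z_{t+mc}$ in Case 2. So a shortcut removes $z_t$. Its square has the sites $t,t+1$ and the tokens $\theta_t,\theta_t\mp c$.

At a given site, each token equals $\theta_t$ for exactly one $t\in[1,mn]$. Since $c\leq n/m+1$, condition \eqref{eq:window} fails there for at most $(n/m+2)+(c+1)\leq2n/m+4$ tokens. Hence it holds at both $i$ and $i'$ for at least $n-4n/m-8\geq m-12\geq18$ tokens. Choose four of these whose differences avoid $0,\pm c_i,\pm c_{i'}$. This is possible because each choice excludes at most five tokens.

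The eight corresponding shortcuts have disjoint squares. After they are made, no pair formed by $i$ or $i'$ and one of the four tokens occurs in the chain. These pairs make up two squares as in Lemma \ref{lem:realize}, and at least $(m-1)n-2-16$ hires remain.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
By duality, it suffices to compute $\sigma=\bigvee\mathcal A$. Start with $A=\lambda_{\mathcal A}$ and $B=D(\lambda_{\mathcal A})$. As long as possible, perform either of these \emph{steps}:
\begin{itemize}
\item add to $A$ one pair of $C_W(B)\setminus A$;
\item delete from $B$ one pair of $(A\cap B)\setminus C_F(A)$.
\end{itemize}
There are at most $2mn$ steps. We claim that throughout the process
\begin{equation}\label{eq:inv}
A\cap B\subseteq C_W(B),\qquad D(A)\subseteq B,\qquad\sigma\succeq_FA.
\end{equation}
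All three hold initially by Fact \ref{fact} (i). Substitutability preserves the first. The second is preserved because $D(A)$ shrinks and, by \eqref{eq:D1}, a deleted pair is not in $D(A)$. For the third, suppose that $e$ is added. By \eqref{eq:D2}, $\sigma\subseteq D(\sigma)\subseteq D(A)\subseteq B$, so $e\in C_W(\sigma\cup\{e\})$. Stability and consistency give $C_F(\sigma\cup\{e\})=\sigma$. Hence $\sigma\succeq_FA\cup\{e\}$ by path-independence.

When no step is possible, \eqref{eq:D1} and \eqref{eq:inv} give $C_W(B)=A\cap B=C_F(A)$. Call this matching $\nu$. Since $\nu\subseteq D(\nu)=D(A)\subseteq B$, consistency gives $C_W(D(\nu))=\nu$, so $\nu$ is stable. As $\sigma\succeq_F\nu\succeq_F\lambda_{\mathcal A}$, we conclude that $\nu=\sigma$.

It remains to count rounds. By \eqref{eq:d}, $d\leq\sum_{i<d}\binom ni\leq q$ and $d\leq n$. Finding $\lambda_{\mathcal A}$ takes one round, and finding $D(\lambda_{\mathcal A})$ takes at most $\lceil n/q\rceil\leq n/d+1$. In each later round, ask each firm $f$ about all menus obtained by adding fewer than $d$ workers to $A(f)$. Ask each worker $w$ about all menus obtained by deleting fewer than $d$ firms from $B(w)$. The answers allow us to perform $d$ steps or to detect the end of the process. The number of rounds is therefore at most $(2mn+n)/d+3\leq4mn/d$.

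If queries are instead made one at a time, $mn+m+n$ of them give the initial $A$, $B$, and $C_W(B)$. Each step changes one menu and calls for one more query, for a total of at most $3mn+m+n$.
\end{proof}

For the lower bound, take $m$ firms and $n$ workers. A \textbf{wire} consists of a worker, a \emph{source} firm, and a non-empty set of other firms, its \emph{targets}. The worker forms a \emph{source pair} with the source and a \emph{target pair} with each target. A \textbf{network} is a set of wires, no two of which share a pair, together with an isotone $\{0,1\}$-valued function $\varphi_u$ for each wire $u$. The argument of $\varphi_u$ is a set $X$ of wires, said to be \emph{on}. We require that $\varphi_u$ depend only on the wires that the source of $u$ can \emph{read}, namely those of which it is a target. Let $\Phi(X)=\{u:\varphi_u(X)=1\}$.

A network defines a market as follows. Pairs in no wire are never chosen. In each of her wires, a worker chooses the source pair alone if it is available, and all available target pairs otherwise. A firm chooses all available target pairs. It chooses an available source pair of a wire $u$ unless $\varphi_u(X)=1$, where $X$ is the set of wires whose target pairs are available to it. Rejections persist when the menu grows and when other rejected pairs are deleted, so these choice functions are path-independent.

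Let $\nu_X$ consist of the target pairs of the wires in $X$ and the source pairs of the other wires.

\begin{lemma}\label{lem:network}
The map $X\mapsto\nu_X$ is an order isomorphism from the fixed points of $\Phi$, ordered by inclusion, onto $(\mathcal S,\succeq_F)$.
\end{lemma}
\begin{proof}
Consider a stable matching. If it contains the source pair of a wire, the worker's choice excludes the target pairs. If it does not, it contains all the target pairs, since a missing one would block. So it has the form $\nu_X$.

For any $X$, workers reject nothing from $\nu_X$. Firms reject nothing if and only if $\Phi(X)\subseteq X$. Only source pairs of wires in $X$ can block, and none does if and only if $X\subseteq\Phi(X)$. So $\nu_X$ is stable exactly when $\Phi(X)=X$.

For fixed points $X\subseteq X'$, the firms' rule gives $C_F(\nu_X\cup\nu_{X'})=\nu_{X'}$. Conversely, this equality implies $X\subseteq X'$, because firms never reject target pairs.
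\end{proof}

We will fix the wires and two fixed points, and draw the functions $\varphi_u$ at random. Let $X^*$ be the least fixed point containing the two given ones. By Lemma \ref{lem:network}, computing the join amounts to finding $X^*$. Workers' choices are known in advance. A query to a firm reveals at most the values, at one set $X$, of the functions $\varphi_u$ of which it is the source. We let it reveal all of these values.

A lower bound for this problem covers all cases of the theorem. Indeed, replacing each $\varphi_u(X)$ by $1-\varphi_u(X^c)$ gives a network with equivalent queries, whose fixed points are the complements of the original ones. This turns joins into meets. Exchanging the sides then covers both operations in markets with $n$ firms and $m$ workers.

\begin{lemma}\label{lem:predict}
Let $R\geq1$, and let $Z_0,\dots,Z_R$ be functions of the random network such that $Z_0$ is constant and $Z_{r+1}$ determines $Z_r$. Suppose that:
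\begin{enumerate}[(a)]
\item for each $r<R$, each value of $Z_r$, and each fixed query, the answer can be predicted from $Z_{r+1}$ with probability of error at most $\delta$, conditional on that value of $Z_r$;
\item conditional on any value of $Z_{R-1}$, no value of $X^*$ has probability above $\delta$.
\end{enumerate}
Then a $q$-procedure with fewer than $R$ rounds finds $X^*$ with probability at most $Rmq\delta$.
\end{lemma}
\begin{proof}
Fix the procedure's random draws. Simulate it using the predictions in place of the answers, stopping with an arbitrary output if they become inconsistent. By induction, the simulated queries of round $r+1$ are functions of $Z_r$, and the simulated output is a function of $Z_{R-1}$. At most $(R-1)mq$ queries go to firms, so some prediction is wrong with probability at most $(R-1)mq\delta$. The simulated output equals $X^*$ with probability at most $\delta$. If no prediction is wrong, the simulated and actual runs coincide.
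\end{proof}

\noindent\textbf{The common design.} We use two random networks of the following form. Number the firms $f_1,\dots,f_m$. A \emph{switch} from $f$ to $f'$ consists of a wire from $f$ to $f'$ and a wire from $f'$ to $f$ whose function copies the state of the first. At a fixed point the two wires have the same state. Firm $f$ controls this state, and both firms can read it. A \emph{signal} is a switch or a single wire, and we describe fixed points by the signals that are on.

There are two switches $\alpha,\beta$ from $f_1$ to $f_2$. Firm $f_1$ gives each of them the state in which it reads it. For $s<m$, firm $f_s$ also controls a set $U_s$ of signals, which has a random non-empty \emph{secret} $\Pi_s\subseteq U_s$. The \emph{inputs} of $f_1$ are $\alpha$ and $\beta$, and its \emph{key} is $\Lambda_1=\{\alpha,\beta\}$. For $1<s<m$, the inputs of $f_s$ are the signals in one or more sets $U_{s'}$ with $s'<s$, and its key $\Lambda_s$ is the union of their secrets.

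Suppose that $f_s$ reads the set $Y$ of its inputs and the set $X\subseteq U_s$ as being on. The signals of $U_s$ that it turns on are then
\begin{equation}\label{eq:lock}
g_s(Y,X)=\begin{cases}U_s&\text{if }|Y|>|\Lambda_s|,\\ h_s(X)&\text{if }Y=\Lambda_s,\\ \emptyset&\text{otherwise,}\end{cases}
\end{equation}
where $h_s:2^{U_s}\to2^{U_s}$ is isotone and has least fixed point $\Pi_s$. If $h_s$ is constant, $f_s$ need not read $U_s$.

Each $g_s$ is isotone. The sets $\{\alpha\}$ and $\{\beta\}$ are always fixed points, and these are the two that we give to the procedure. Moreover,
$$X^*=\{\alpha,\beta\}\cup\Pi_1\cup\dots\cup\Pi_{m-1}.$$
Indeed, this set is a fixed point. In any fixed point containing $\alpha$ and $\beta$, induction on $s$ gives $Y\supseteq\Lambda_s$, hence $X\supseteq h_s(X)$, and hence $X\supseteq\Pi_s$.

\medskip
\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $M$ be a sufficiently large absolute constant.

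\medskip\noindent\textbf{Case 1: $\boldsymbol{n/d\geq M}$.} Put
$$N=\lfloor n/5\rfloor,\qquad j=60d,\qquad x=N/j,\qquad k=j\lceil x^{2/3}\rceil,\qquad\delta=x^{-j/6}.$$
Then $x\geq n/(360d)$, $4k/N\leq8x^{-1/3}$, and $k^2/N\geq jx^{1/3}$. So, for $M$ large enough, $x^2\geq \mathrm{e}n/d$ and
\begin{equation}\label{eq:delta}
\max\bigl\{(2j/N)^j,\ (4k/N)^j,\ \exp(-k^2/N)\bigr\}\leq\delta<1.
\end{equation}
Let $\ell=\lfloor N/(4k)\rfloor\geq1$ and $L=\ell k$, so that $N/8\leq L\leq N/4$.

Let $U_s$ consist of $N$ switches from $f_s$ to $f_{s+1}$. For $s>1$, the set of inputs of $f_s$ is $U_{s-1}$. Split the workers into two halves, used for odd and even $s$ respectively. Within each $U_s$, give each wire a different worker, counting the wires of $\alpha,\beta$ with $U_1$. This is possible since $2N+4\leq\lfloor n/2\rfloor$, and no two wires share a pair.

Independently for each $s$, draw uniformly a sequence $a_1,\dots,a_L$ of distinct elements of $U_s$, together with disjoint $k$-element sets $P_1,\dots,P_\ell$ of other elements of $U_s$. We omit the index $s$ from this notation. Define
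$$h_s(X)=\begin{cases}U_s&\text{if }X\cap P_i\neq\emptyset\text{ and }|X|>(i+1)k\text{ for some }i,\\ \{a_t: a_1,\dots,a_{t-1}\in X\}&\text{otherwise.}\end{cases}$$
This map is isotone, and its least fixed point is $\Pi_s=\{a_1,\dots,a_L\}$. The first clause makes large queries uninformative, while small queries are unlikely to contain the next few terms of the sequence.

Reveal the random data for $s=1,\dots,m-1$ in turn. At each step, reveal the next $j$ terms of the current sequence, and reveal $P_i$ together with $a_{ik}$. Let $Z_r$ be what has been revealed after $r$ steps. The number of steps is
$$R=(m-1)L/j\geq\frac{mn}{5760\,d}.$$

Fix $r<R$ and a value of $Z_r$. Let $s$ be the first index whose data are not completely revealed. Its known data are $a_1,\dots,a_t$ and $P_1,\dots,P_{i-1}$, where $t\leq L-j$ and $(i-1)k\leq t<ik$. Its other data are uniformly placed in the set $V$ of remaining elements of $U_s$, and $|V|\geq N/2+L-t$. Thus each value of $\Pi_s$ has conditional probability at most
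\begin{equation}\label{eq:guess}
\binom{|V|}{L-t}^{-1}\leq\prod_{v=1}^{L-t}\frac{v}{N/2+v}\leq(2j/N)^j\leq\delta.
\end{equation}
The same bound holds for later secrets. This gives condition (b) of Lemma \ref{lem:predict}.

We turn to condition (a). The copying functions are known, and so is $g_{s'}$ for $s'<s$. For a query to $g_{s'}$ with $s'>s$, predict the answer as if $Y\neq\Lambda_{s'}$. Since $\Lambda_{s'}=\Pi_{s'-1}$ has known size, \eqref{eq:lock} and \eqref{eq:guess} bound the probability of error by $\delta$. For a query to $g_s$, the key is known, and we only have to predict $h_s(X)$.

Suppose first that $|X|\leq(i+1)k$. Whether the first clause of $h_s$ applies depends only on $P_1,\dots,P_{i-1}$. The value of the second clause is determined by $Z_{r+1}$ unless $X\supseteq\{a_1,\dots,a_{t+j}\}$. That event requires $X\supseteq\{a_1,\dots,a_t\}$, in which case $|X\cap V|\leq(i+1)k-t\leq2k$. Its probability is therefore at most $(2k/|V|)^j\leq(4k/N)^j\leq\delta$.

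Suppose next that $|X|>(i+1)k$. Predict $U_s$. This is correct if $X$ meets one of $P_1,\dots,P_{i-1}$. Otherwise $|X\cap V|\geq|X|-t>k$, and an error requires $X\cap P_i=\emptyset$. This has probability at most $(1-k/N)^k\leq\delta$, by \eqref{eq:delta}.

So Lemma \ref{lem:predict} applies. Let $Q=\sum_{v\leq d}\binom nv$. Then $\max\{q,n\}<Q\leq(\mathrm{e}n/d)^d\leq x^{2d}$, so $\delta=x^{-10d}\leq Q^{-5}$. Since $R\leq n^2$, we get $Rmq\delta\leq n^3qQ^{-5}<1/n<2/3$. At least $R$ rounds are needed.

\medskip\noindent\textbf{Case 2: $\boldsymbol{n/d<M}$.} Here $mn/d<Mm$, so a lower bound of order $m$ suffices. Let $\kappa=\lceil2/\varepsilon\rceil$ and $b=\lfloor(n-4)/\kappa\rfloor$. Reserve four workers for $\alpha$ and $\beta$, and form $\kappa$ disjoint groups of $b$ other workers, indexed by $\mathbb Z_\kappa$.

Let $U_s$ consist of one wire for each worker in group $s$ modulo $\kappa$, with source $f_s$ and targets $f_{s+1},\dots,f_{\min\{s+\kappa-1,m\}}$. The next wire of the same worker, if any, has source $f_{s+\kappa}$, so no two wires share a pair. For $s>1$, the inputs of $f_s$ are the signals in the sets $U_{s'}$ with $\max\{1,s-\kappa+1\}\leq s'<s$. Draw the secrets independently and uniformly among the subsets of size $\lfloor b/2\rfloor$, and let $h_s$ be constant with value $\Pi_s$.

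For large $n$, at least one round is needed, since $\Pi_1$ cannot be guessed with probability $2/3$. Let $R=\lfloor(m-1)/(\kappa-1)\rfloor$, and suppose that $R\geq1$. Let $Z_r$ consist of the first $r(\kappa-1)$ secrets, and put
$$\delta=\binom b{\lfloor b/2\rfloor}^{-(\kappa-1)}\leq\bigl((b+1)2^{-b}\bigr)^{\kappa-1}\leq2^{-(1-\varepsilon/2)n+O(\log n)},$$
where the implied constant depends only on $\varepsilon$.

If $s\leq(r+1)(\kappa-1)$, then $Z_{r+1}$ determines $g_s$. For larger $s$, the key $\Lambda_s$ consists of $\kappa-1$ secrets independent of $Z_r$. Predicting the answer as if $Y\neq\Lambda_s$ then errs with probability at most $\delta$. Finally, $Z_{R-1}$ leaves at least $\kappa-1$ secrets unrevealed. So Lemma \ref{lem:predict} applies, and for large $n$
$$Rmq\delta\leq n^2\,2^{-\varepsilon n/2+O(\log n)}<2/3.$$
The number of rounds needed is therefore at least
$$\max\{1,R\}\geq\frac m{4\kappa}\geq\frac{1}{4\kappa M}\cdot\frac{mn}{d}.$$
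Together, the two cases prove the statement with $c=\min\{1/5760,\,1/(4\kappa M)\}$.
\end{proof}

\end{document}
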